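\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,microtype,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}

\title{Individual Fairness and Mixing in Balanced Redistricting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

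\begin{abstract}
Redistricting plans are audited against random plans from the spanning tree distribution, which are sampled by repeatedly merging and re-splitting pairs of districts. We analyze this distribution on the $n\times n$ grid, with any fixed number of districts and exact population balance. We prove that it is \emph{individually fair}: two vertices at distance $d$, away from the border of the grid, are separated with probability $\Theta((d/n)^{3/4})$. Earlier work bounded this probability away from one, for adjacent vertices, two districts and a smoothed distribution. We also prove that the heat-bath recombination chain mixes in a number of steps independent of $n$, from all but an $\eps$ fraction of starting plans. Both results come from a local limit estimate for district sizes, which also counts balanced forests up to a constant factor.
\end{abstract}

\section{Introduction}
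This paper concerns random partitions of a planar graph into $k$ connected districts of equal population. We ask two questions about the distribution that redistricting audits use. Does it treat comparable pairs of voters alike? And how quickly does recombination, the Markov chain method used to sample it, forget its starting plan?

\subsection{Motivation}
An audit compares an enacted map with an ensemble of random maps \cite{DDS}. Munagala and Sankar \cite{MS} proposed a test for such an ensemble, called \emph{individual fairness}: the distance between two precincts should determine, up to a small factor, how often they are separated. They showed that the low diameter decomposition of Klein, Plotkin and Rao \cite{KPR} fails this test, and they designed fairer decompositions. They also tied the optimal bounds for decompositions to the planar $\ell_1$ embedding conjecture, a proof of which has since appeared \cite{OpenAI}.

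These decompositions do not produce a prescribed number of parts of equal population, and \cite{MS} leaves that setting for future work. We return to the question that motivated their definition and apply the test to the ensemble used in practice.

\subsection{The Spanning Tree Distribution}
Let $G=(V,E)$ be the $n\times n$ grid, with $N=n^2$ vertices and shortest path distance $d(\cdot,\cdot)$. Write $\tau(H)$ for the number of spanning trees of a graph $H$, and $\tau(A)=\tau(G[A])$ for $A\subseteq V$.

\begin{definition}[Spanning Tree Distribution]
Let $m=(m_1,\dots,m_k)$ be positive integers with sum $N$. A \emph{plan} with sizes $m$ is an ordered partition of $V$ into connected \emph{districts} $A_1,\dots,A_k$ with $|A_i|=m_i$. Its weight is $\prod_i\tau(A_i)$. We write $Z(m)$ for the total weight, and $\pi_m$ for the distribution proportional to the weight. When every $m_i$ equals $N/k$, we write $\pi$.
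\end{definition}

\begin{definition}[Heat-Bath Recombination]\label{def:recom}
One step of the chain $P$ picks two indices $i\ne j$ uniformly at random. It replaces $(A_i,A_j)$ by a partition $(A,A')$ of $A_i\cup A_j$ into connected sets of size $N/k$, chosen with probability proportional to $\tau(A)\tau(A')$.
\end{definition}

The chain is reversible with respect to $\pi$. For adjacent districts, a step amounts to repeating the proposal of reversible ReCom \cite{CDRR} until it is accepted. That proposal draws a uniform spanning tree of the union and looks for an edge that halves it. It accepts with probability one over the number of grid edges between the halves.

\subsection{Individual Fairness under Population Balance}
For fixed $k$, districts have diameter $\Theta(n)$ in the metric of $G$, so we put $\rho_{uv}=d(u,v)/n$. In the terminology of \cite{MS}, we look for functions $f,g$ with $g(\rho_{uv})\le\Pr[u,v\text{ separated}]\le f(\rho_{uv})$ and with $f/g$ bounded. Some restriction on the graph and on the pairs is necessary.

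\begin{example}\label{eg:border}
A path has one balanced plan, which cuts some edges always and the others never. On the grid, planarity allows a plan to cut at most $2k-2$ edges of the outer cycle. These edges are therefore cut with average probability $O(1/n)$, far below the value $\Theta(n^{-3/4})$ that we prove in the interior.
\end{example}

\paragraph{Exact Balance is a Rare Event.}
A uniform spanning tree of the grid is well understood, but it rarely splits into exactly equal parts. Cannon, Pegden and Tucker-Foltz \cite{CPT} proved that it does so with inverse polynomial probability, which settled a conjecture of Charikar, Liu, Liu and Vuong \cite{CLLV}. Conditioning on so rare an event could change separation probabilities completely. Chen, Munagala and Sankar \cite{CMS} showed that adjacent vertices are separated with probability bounded away from one, for two districts and a smoothed variant of $\pi$.

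\subsection{Fairness and Mixing: Our Results}
Fix $k\ge2$ and $\alpha>0$, and let $n$ be large. In Theorems~\ref{thm:fair} and~\ref{thm:count}, the sizes $m$ are arbitrary subject to $m_i\ge\alpha N$, and the constants depend only on $k$ and $\alpha$.

\paragraph{Fairness at All Distances.}
Our first result determines the separation probability up to a constant factor.

\begin{theorem}[Proved in Sections~\ref{sec:upper} and~\ref{sec:lower}]\label{thm:fair}
If $u,v$ are at distance at least $\alpha n$ from the border of the grid, then
\[
\pi_m[u,v\text{ separated}]=\Theta\big(\rho_{uv}^{3/4}\big).
\]
For every pair $u,v$, wherever it lies, the probability is $O(\rho_{uv}^{1/2})$.
\end{theorem}

Since the bounds are uniform in $m$, they also hold when district sizes may vary within a tolerance. The exponent shows a cost of the ensemble: close pairs are separated more often than the rate $O(\rho)$ achieved by decompositions. Table~\ref{tab} compares the guarantees.

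\begin{table}[htp]
\centering
\begin{tabular}{@{}lccccc@{}}
\toprule
 & Graph & Parts & Balance & $f(\rho)$ & $g(\rho)$\\
\midrule
\cite{MS}, diameter $O(R)$ & planar & not fixed & none & $O(\rho)$ & $\Omega(\rho/\log R)$\\
\cite{CMS}, adjacent pairs & grid & $2$ & smoothed & $1-\Omega(1)$ & $-$\\
Theorem~\ref{thm:fair}, interior pairs & grid & any fixed $k$ & exact & $O(\rho^{3/4})$ & $\Omega(\rho^{3/4})$\\
\bottomrule
\end{tabular}
\caption{Separation probabilities for partitions into connected parts.}\label{tab}
\end{table}

\paragraph{Mixing of Recombination.}
Our second result says that a bounded number of steps gives an almost independent plan, however fine the grid is.

\begin{theorem}[Proved in Section~\ref{sec:mix}]\label{thm:mix}
For every $k$ and $\eps>0$ there is $T=T(k,\eps)$ such that, for all large $n$ with $k\mid N$,
\[
\sum_x\pi(x)\,\|P^T(x,\cdot)-\pi\|_{\mathrm{TV}}\le\eps.
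\]
\end{theorem}

Thus the chain is within $\sqrt\eps$ of $\pi$ after $T$ steps from every plan outside a set of measure $\sqrt\eps$. It is within $M\eps$ of $\pi$ from any starting distribution bounded by $M\pi$. We do not prove a bound for worst-case starting plans.

\paragraph{Counting Balanced Forests.}
Both theorems use the following sharp form of the result of \cite{CPT}.

\begin{theorem}[Proved in Sections~\ref{sec:upper} and~\ref{sec:lower}]\label{thm:count}
$Z(m)=\Theta\big(\tau(G)/N^{k-1}\big)$.
\end{theorem}

\begin{corollary}[Proved in Section~\ref{sec:finish}]\label{cor}
If $k\mid N$, a $\Theta(N^{-2(k-1)})$ fraction of the spanning forests with $k$ trees is exactly balanced, and a plan from $\pi$ cuts $\Theta(n^{5/4})$ edges in expectation. For even $n$, a uniform spanning tree of $G$ has an edge that halves it with probability $\Theta(n^{-3/4})$.
\end{corollary}

\paragraph{Techniques.}
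We show that exact balance costs a factor $\Theta(N^{1-k})$, with or without the requirement that $u,v$ be separated. To bound the Fourier transform of the district sizes at frequency about $r^{-2}$, we reveal the part of the forest spanned by a lattice of lines of spacing $r$. The squares of this lattice then contribute independently. Inside a square, the labels of any two vertices have nonnegative covariance, so a small patch contested by two districts is enough to make the contribution fluctuate by order $r^2$. A percolation argument finds $\Omega(n/r)$ such squares. For the mixing theorem, we steer the chain to plans in which one district surrounds all the others.

\subsection{Related Work}
\paragraph{Redistricting.}
Recombination is due to DeFord, Duchin and Solomon \cite{DDS}, and the reversible form to \cite{CDRR}. It can mix exponentially slowly on subgraphs of the grid \cite{CLLV}, and it can get stuck on the grid when there are many small districts \cite{TF}. Cannon \cite{Cannon} proved irreducibility for three nearly balanced districts in a triangular region of the triangular lattice. Akitaya et al.\ \cite{AGSTW} proved connectivity for recombination of polygonal maps, and Lemma~\ref{lem:discs} is a simple statement of that kind. We know of no earlier upper bound on mixing for balanced recombination on square grids with $k\ge3$. Steering Wilson's algorithm along prescribed curves, as in Section~\ref{sec:lower}, was used for approximate balance in \cite{CPT}.

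\paragraph{Uniform Spanning Trees.}
The exponent $3/4$ was established by Kenyon \cite{Kenyon}, and we quote the sharp estimates that we need in Theorem~\ref{thm:known}. The nested nets in our proofs follow Schramm \cite{Schramm}. Lemmas~\ref{lem:dec}--\ref{lem:arm} are variants of standard facts. The covariance formula~\eqref{eq:cov} is a relative of Fomin's identity \cite{Fomin}.

\paragraph{Local Limit Theorems.}
Bounding a characteristic function by conditioning until independent blocks remain is a classical method for Gibbs measures \cite{DT}. Here the blocks must be found along a random fractal curve, at every scale.

\section{Wilson's Algorithm and Local Estimates}\label{sec:wilson}
The letters $c,C$ denote positive constants that are independent of $n$ and may change from line to line. We ignore rounding of radii. The \emph{box} $B(z,r)$ is the $\ell_\infty$ ball, and $D(z,r)$ is the Euclidean disc. For $K\subseteq[0,1]^2$, we write $nK$ for the set of vertices in the dilate of $K$.

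Let $H$ be a connected induced subgraph of $G$. A \emph{$k$-forest} of $H$ is a spanning forest with $k$ trees, labeled $1,\dots,k$, with vertex sets $A_1,\dots,A_k$. Put $|A|=(|A_1|,\dots,|A_k|)$. Then $Z(m)$ counts the $k$-forests of $G$ with $|A|=m$. We also write $\pi_m$ for the uniform distribution on them.

For a vertex set $\Gamma$, the graph $H/\Gamma$ identifies all of $\Gamma$ to one vertex, and $\PP_\Gamma$ is the law of its uniform spanning tree (UST). The \emph{branch} of a vertex is its tree path to $\Gamma$. A \emph{seed} is a union $\Gamma$ of $k$ disjoint labeled trees, and every vertex takes the label at the end of its branch. Exactly $\tau(H/\Gamma)$ of the $k$-forests extend a seed $\Gamma$, and $\PP_\Gamma$ is uniform on them. Algorithm~\ref{alg} samples from $\PP_\Gamma$.

\begin{algorithm}[htbp]
\caption{Wilson's algorithm \cite{Wilson}}\label{alg}
\begin{algorithmic}[1]
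\item[\textbf{Input:}] Connected graph $H$, nonempty vertex set $\Gamma$.
\STATE Set $S\gets\Gamma$.
\FOR{every vertex $z$, in any order}
\STATE Run a simple random walk from $z$ until it hits $S$.
\STATE Erase its loops in chronological order and add the resulting path to $S$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Given the current set $S$, the remaining edges have law $\PP_S$. If the successive steps out of each vertex are drawn in advance, the output does not depend on the order of the vertices \cite{Wilson}.

Given the edges outside a box that avoids $\Gamma$, the edges inside form a UST of the box with some of its boundary vertices identified. We call such an identification a \emph{boundary condition}. Identifying more vertices makes the edge set stochastically smaller \cite{BLPS}. Adding a vertex $x$ to $\Gamma$ multiplies $\tau(H/\Gamma)$ by the effective resistance between $x$ and $\Gamma$.

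We use the Harnack and mean value inequalities, and the following facts about planar random walk \cite{LL}. The first three hold up to the border of $G$, by reflection.
\begin{description}
\item[(W1)] A walk follows a prescribed tube of bounded aspect ratio with probability at least $c$. In particular, it closes a loop in a prescribed annulus with probability at least $c$.
\item[(W2)] If a connected set meets $B(z,s)$ and leaves $B(z,r)$, a walk from $z$ leaves $B(z,r)$ before hitting it with probability at most $C(s/r)^{1/2}$. This is Beurling's estimate.
\item[(W3)] Suppose every vertex of a region is within distance $s$ of a connected subset of $S$ of diameter at least $s$. Then a walk travels distance $r$ in the region without hitting $S$ with probability at most $Ce^{-cr/s}$. This follows by iterating (W1).
\item[(W4)] A walk at distance $r$ from $x$ hits $x$ before leaving $B(x,2r)$ with probability $\Theta(1/\log r)$. The resistance from $x$ to distance $r$ is $\Theta(\log r)$.
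\end{description}

A vertex $p$ of a forest is an \emph{$r$-trunk vertex} if it lies on a forest path that reaches distance $r$ from $p$ in both directions. It is \emph{$(s,r)$-padded} if every vertex of $B(p,s)$ is joined to $p$ by a forest path inside $B(p,r)$. We quote the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \textup{(\cite{Masson,BM,Lawler})} Run two independent walks from the origin until they leave $D(0,r)$. The probability that the second avoids the part of the loop-erasure of the first after its last visit to $D(0,s)$ is at most $C(s/r)^{3/4}$.
\item[(b)] \textup{(\cite[Section 10]{Schramm})} For all $\eps,\lambda>0$ there is $\delta>0$ such that, for large $r$, with probability at least $1-\eps$ every $r$-trunk vertex of the UST of $\Z^2$ in $B(0,\lambda r)$ is $(\delta r,r)$-padded.
\item[(c)] \textup{(\cite[Section 11]{Schramm})} Let $\Omega$ be a domain bounded by a $C^1$ simple closed curve. For all $\eps,\eta>0$ there is $\delta>0$ such that, for large $n$, with probability at least $1-\eps$ no $\eta n$-trunk vertex of the UST of $n\Omega$ is within $\delta n$ of the boundary.
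\item[(d)] \textup{(\cite[Section 2]{BCK})} For every $\eps>0$ there is $c>0$ such that, for large $r$, with probability at least $1-\eps$ every path of the UST of $\Z^2$ that lies in $B(0,r)$ and has diameter at least $r/2$ has at least $cr^{5/4}$ edges.
\end{enumerate}
\end{theorem}

Part (a) combines Masson's quasi-multiplicativity of escape probabilities with the estimate $\Theta(r^{-3/4})$ for the escape probability, which follows from \cite{BM,Lawler}. Part (b) restates Schramm's theorem that the trunks of the tree and of its planar dual stay apart. Indeed, if $p$ is not padded, a dual path passes near $p$ and reaches the boundary of $B(p,r)$ in both directions. The dual of the UST of $\Z^2$ is again a UST, so (d) applies to dual paths too.

The next three lemmas are proved in Appendix~\ref{app}. A \emph{ring} is the subgraph of $\Z^2$ induced by a large dilate of a fixed annulus with square or smooth boundary curves. We also allow half of a square annulus, cut along a horizontal or vertical line.

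\begin{lemma}[Decoupling]\label{lem:dec}
Glue a graph $\xi$ to the inner side of a ring and a graph $\zeta$ to its outer side, allowing identifications within each side. Let $\tau(\xi,\zeta)$ count the spanning trees of the result. Then
\[
\tau(\xi,\zeta)\,\tau(\xi',\zeta')\le C\,\tau(\xi,\zeta')\,\tau(\xi',\zeta),
\]
where $C$ depends only on the shape of the ring. In particular, the probability of an event determined by the edges of $B(z,r)$ changes by at most a constant factor when the graph is modified outside $B(z,3r)$. This holds for full boxes, and for half boxes centered on a straight side.
\end{lemma}

\begin{lemma}[Short branches]\label{lem:short}
Let $r\ge s$, and let $Y^+$ be the $r$-neighborhood of $Y\subseteq V$. Suppose every component of $\Gamma$ has diameter at least $s$, and every vertex of $Y^+$ is within distance $s$ of $\Gamma$. Then with $\PP_\Gamma$-probability at least $1-C|Y^+|s^{-2}e^{-cr/s}$, the branch of every $y\in Y$ stays within distance $r$ of $y$. The graph may be modified arbitrarily outside $Y^+$.
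\end{lemma}

\begin{lemma}[Local separation]\label{lem:arm}
Let $B=B(u,r)\cap V$. The following bounds hold for the forest inside $B$, under every boundary condition.
\begin{enumerate}
\item[(a)] Let $d=d(u,v)\le r$, and let $b$ be the distance from $u$ to the border of $G$, truncated to lie in $[d,r]$. Then $u,v$ are in different components with probability at most $C(d/b)^{3/4}(b/r)^{1/2}$.
\item[(b)] The box $B(u,\gamma r)$ meets two components with probability at most $C\gamma^{1/3}$. If $B$ is a full box, $B(u,\gamma r)$ meets three components with probability at most $C\gamma^{9/8}$.
\end{enumerate}
\end{lemma}

\section{Smoothness of District Sizes}\label{sec:smooth}
Fix a connected open set $K\subseteq(0,1)^2$, a compact set $K_0\subset K$, and $\beta>0$. Let $H$ be a connected induced subgraph of $G$ containing $nK$. For $\theta\in[-\pi,\pi]^{k-1}$, put $\theta_k=0$, $|\theta|=\max_i|\theta_i|$, and $\Phi=\sum_i\theta_i|A_i|$.

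\begin{theorem}\label{thm:fourier}
There are constants $r_0,c,C$ and an arbitrarily small $\beta'>0$, depending only on $k,K,K_0,\beta$, with the following property. Let $\Gamma$ be a seed and $Y$ a vertex set such that $(\Gamma\cup Y)\cap nK$ is covered by $3k$ boxes of radius $\beta'n$. Let $\cE$ be an event determined by the branches of $Y$, on which every tree meets $nK_0$ and has diameter at least $\beta n$. Put
\[
r=r(\theta)=\min\big\{\beta'n,\ \max\{r_0,\lfloor|\theta|^{-1/2}\rfloor\}\big\},
\]
and let $\cE'\supseteq\cE$ be determined by the edges within distance $r$ of $\Gamma\cup Y$. Then
\[
\big|\EE_\Gamma[e^{\ii\Phi}\mathbf 1_{\cE}]\big|\le Ce^{-cn/r}\,\PP_\Gamma[\cE'].
\]
\end{theorem}

We use the theorem through the inversion formula
\begin{equation}\label{eq:inv}
\PP_\Gamma[\cE,\ |A|=m]=(2\pi)^{1-k}\int e^{-\ii\theta\cdot m}\,\EE_\Gamma[e^{\ii\Phi}\mathbf 1_{\cE}]\,d\theta .
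\end{equation}
Since $n/r(\theta)=\Theta(1+\sqrt{N|\theta|})$, for any fixed $a$ and for $j\in\{0,1\}$ we have
\begin{equation}\label{eq:int}
\int|\theta|^j\,(n/r)^a\,e^{-cn/r}\,d\theta=O(N^{1-k-j}).
\end{equation}

The bound in the theorem is trivial when $n/r$ is bounded, so assume that $n/r$ is large. Join two labels $i,j$ if $\theta_i-\theta_j$ is within less than $|\theta|/k$ of $2\pi\Z$. A label with $|\theta_i|=|\theta|$ is not in the component of $k$. Hence the labels split into two nonempty \emph{groups} such that
\begin{equation}\label{eq:gap}
\operatorname{dist}(\theta_i-\theta_j,\,2\pi\Z)\ge|\theta|/k\qquad\text{for $i,j$ in different groups.}
\end{equation}

The lines through $r\Z^2$ cut the plane into closed \emph{squares} of side $r$. Let the \emph{skeleton} $S$ be the union of $\Gamma$, the branches of $Y$, and the branches of all vertices on these lines. It determines $\cE$. Given $S$, the remaining edges in different squares are independent. Therefore
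\begin{equation}\label{eq:prod}
\big|\EE_\Gamma[e^{\ii\Phi}\mid S]\big|=\prod_Q|\chi_Q|,\qquad \chi_Q=\EE_\Gamma[e^{\ii\Phi_Q}\mid S],\qquad \Phi_Q=\sum_{x\in Q\setminus S}\theta(x),
\end{equation}
where $Q$ ranges over the squares and $\theta(x)=\theta_i$ for $x\in A_i$.

\subsection{Good Cells}
For a square $Q$, let $S_Q$ consist of its boundary and all forest paths in $Q$ between boundary vertices. If $Q$ lies in $H$ and avoids $\Gamma\cup Y$, then $S\cap Q=S_Q$. To see this, note that a branch which enters the interior of $Q$ also leaves it, and that a forest path is covered by the branches of its endpoints.

Let $R=Lr$, where $L\ge10$ is an integer constant, and let $\eta,\delta>0$ be small constants. For a corner $a$ of $Q$, let $a^\circ$ be the vertex of $Q$ displaced from $a$ by $\eta r$ in both coordinates. A \emph{cell} is a box $B(z,R)$. It is \emph{good} if the following hold.
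\begin{description}
\item[(G1)] Every $R$-trunk vertex in $B(z,2R)$ is $(r,R)$-padded.
\item[(G2)] For every square $Q\subseteq B(z,4R)$ and every corner $a$ of $Q$, a walk from $a^\circ$ stopped at $S_Q$ ends, with probability at least $2/3$, at a vertex joined to $a$ inside $B(a,2r)$.
\item[(G3)] Every $(\eta r/4)$-trunk vertex in $B(z,4R)$ is $(\delta r,\eta r/4)$-padded.
\end{description}
Goodness is determined by the edges of $B(z,10R)$.

\begin{lemma}\label{lem:good}
For every $\eps>0$ there are $L,\eta,\delta,r_0$ such that, for $r\ge r_0$, a cell is good with probability at least $1-\eps$ under every boundary condition on $B(z,30R)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dec}, it suffices to treat the UST of $\Z^2$. Choose $L$ by Theorem~\ref{thm:known}(b) to make (G1) likely. The probability in (G2) is the conditional probability that $a^\circ$ is joined to $a$ inside $B(a,2r)$, given $S_Q$ and the edges outside $Q$. By Lemma~\ref{lem:arm}(a) and Markov's inequality, (G2) fails with probability $O(L^2\eta^{3/4})$. This determines $\eta$. Finally, choose $\delta$ by Theorem~\ref{thm:known}(b).
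\end{proof}

A cell is \emph{mixed} if it contains vertices of both groups. In the next two lemmas, $\cE$ holds and $B(z,R)$ is a good mixed cell with $B(z,30R)\subseteq nK\setminus(\Gamma\cup Y)$. Let $h(x)$ be the probability that a walk from $x$ first hits $S$ in the first group.

\begin{lemma}\label{lem:free}
For a constant $\delta'>0$, there are a square $Q\subseteq B(z,4R)$ and a vertex $w$ with $B(w,\delta'r)\subseteq Q\setminus S$ and $1/2\le h(w)\le7/8$.
\end{lemma}
\begin{proof}
From a vertex of either group in the cell, follow a forest path to distance $10R$. The first vertex of this path at distance $R$ from its start is an $R$-trunk vertex in $B(z,2R)$. By (G1), each group contains a box of radius $r$ inside $B(z,3R)$, and hence a point of $r\Z^2$. So some square $Q\subseteq B(z,4R)$ has adjacent corners $a_1,a_2$ in the first and second group respectively.

By (G2), $h(a_1^\circ)\ge2/3$ and $h(a_2^\circ)\le1/3$. The segment between these two vertices stays at distance $\eta r$ from the boundary of $Q$. It contains neighbors $w,w'$ with $h(w)\ge1/2>h(w')$.

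Suppose some $p\in S$ is within $\delta'r$ of $w$. Then $p$ lies on a path of $S_Q$ between boundary vertices, so (G3) puts all of $B(p,\delta r)$ in the tree of $p$. By (W2), both $h(w)$ and $h(w')$ are within $C\sqrt{\delta'/\delta}$ of $h(p)\in\{0,1\}$. This is impossible for small $\delta'$. Hence $B(w,\delta'r)$ avoids $S$. Since $h$ is harmonic at $w$, we get $1-h(w)\ge(1-h(w'))/4\ge1/8$.
\end{proof}

\begin{lemma}\label{lem:chi}
This square satisfies $|\chi_Q|\le1-c$.
\end{lemma}
\begin{proof}
First suppose $r=\lfloor|\theta|^{-1/2}\rfloor\ge r_0$. For $x,y\in Q\setminus S$, run independent walks from $x$ and $y$ until they hit $S$. Let $a$ and $b$ be the values of $\theta(\cdot)$ at their endpoints. Let $J$ be the event that the second walk meets the loop-erasure of the first. By Wilson's algorithm, $(\theta(x),\theta(y))$ is distributed as $(a,a)$ on $J$ and $(a,b)$ off $J$. Thus the covariance is $\EE[\mathbf 1_J(a^2-ab)]$. Running the algorithm from $y$ first shows that $\theta(y)$ has the law of $b$, so $\EE[\mathbf 1_J(a^2-b^2)]=0$. Together these give
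\begin{equation}\label{eq:cov}
\operatorname{Cov}(\theta(x),\theta(y)\mid S)=\tfrac12\,\EE[\mathbf 1_J\,(a-b)^2]\ \ge\ 0.
\end{equation}
Now let $x,y\in B(w,\delta'r/10)$, and condition on the first walk. By (W1), with probability at least $c$ the second walk meets its loop-erasure before leaving $B(w,\delta'r/2)$. From there, by Harnack's inequality and Lemma~\ref{lem:free}, it ends in either prescribed group with probability at least $c$. By~\eqref{eq:gap}, the covariance is at least $c|\theta|^2$. Summing~\eqref{eq:cov} over all pairs gives $\operatorname{Var}(\Phi_Q\mid S)\ge cr^4|\theta|^2\ge c$. Any two values of $\Phi_Q$ differ by at most $2r^2|\theta|\le2$. For an independent copy $\Phi_Q'$, we conclude that $|\chi_Q|^2=\EE\cos(\Phi_Q-\Phi_Q')\le1-c$.

Otherwise $r=r_0$ and $|\theta|\ge c$. Since $0<h(w)<1$, the component of $w$ in $Q\setminus S$ is adjacent to both groups. Take a simple path from one group of $S$ to the other whose interior is nonempty and lies in this component, and let $x$ be an interior vertex. Attach the two sides of the path to their ends, leaving $x$ out. Then attach all other vertices of $Q\setminus S$ without using $x$. This is possible because each has a straight path to the boundary of $Q$ that avoids $x$. Now $x$ can be added as a leaf to either group. The two resulting configurations each have probability at least $2^{-2r_0^2}$. Their values of $\Phi_Q$ differ by $\theta_i-\theta_j$, with $i,j$ in different groups, so~\eqref{eq:gap} finishes the proof.
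\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}
Tile the plane by the cells centered on $2R\Z^2$, so that touching cells share a vertex. Choose a connected compact set $K_1$ with $K_0\subseteq K_1\subset K$. Choose $\beta_1<\beta/100$ such that the $100\beta_1$-neighborhood of $K_1$ lies in $K$.

We claim that on $\cE$ there is a path of mixed cells of diameter at least $\beta_1n$ within distance $50\beta_1n$ of $nK_1$. If not, planar duality gives a long-way crossing by unmixed cells of every $6\beta_1n\times2\beta_1n$ rectangle in that region, with diagonal steps allowed. Pick a vertex of $nK_0$ in each group. Gluing crossings gives a connected set of unmixed cells that surrounds each of the two vertices by a circuit of diameter less than $\beta n$. The tree of each vertex meets its circuit. But touching unmixed cells belong to the same group, a contradiction.

If $\beta'$ is small in terms of $\beta_1/k$, this path has a subpath of $\ell=\lfloor cn/R\rfloor$ cells at distance at least $2\beta'n$ from $\Gamma\cup Y$. There are at most $(n/R)^24^\ell$ candidates for the subpath. In each candidate, fix $c_0\ell$ cells whose boxes $B(z,30R)$ are disjoint, where $c_0$ is an absolute constant. The event $\cE'$ is determined outside these boxes. By Lemma~\ref{lem:good}, the conditional probability given $\cE'$ that half of the fixed cells are not good is at most $2^{c_0\ell}\eps^{c_0\ell/2}$. For small $\eps$, the sum over all candidates is at most $Ce^{-cn/r}$.

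On the remaining part of $\cE$, Lemma~\ref{lem:chi} applies to $c_0\ell/2$ distinct squares, so the product in~\eqref{eq:prod} is at most $e^{-cn/r}$. Taking expectations proves the theorem.\qed

\section{Upper Bound on Separation Probability}\label{sec:upper}
We prove a bound for arbitrary local events and general subgraphs, which Section~\ref{sec:mix} also needs.

\begin{theorem}\label{thm:upper}
Let $K\subseteq(0,1)^2$ be a connected open set whose boundary has area zero. There are $\beta',C>0$, depending only on $k,\alpha,K$, with the following property. Let $H\supseteq nK$ be a connected induced subgraph of $G$, and let $m_i\ge|H\setminus nK|+\alpha N$ for all $i$. Let $\cA$ be an event determined by the edges of $B(z,\beta'n)$ that has probability at most $p$ under every boundary condition on $B(z,3\beta'n)$. Then at most $Cp\,\tau(H)N^{1-k}$ of the $k$-forests of $H$ have sizes $m$ and satisfy $\cA$.
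\end{theorem}

Choose a compact $K_0\subset K$ with $|nK\setminus nK_0|\le\alpha N/4$, and a small $\beta>0$. A \emph{marking} consists of vertices $x_1,y_1,\dots,x_k,y_k\in nK_0$ at distance at least $\beta n$ from each other and from $z$. We regard $X=\{x_1,\dots,x_k\}$ as a seed.

\begin{lemma}\label{lem:roots}
For $r\le\beta'n$, let $\mathcal L_r$ be the event that the tree of every $x_i$ reaches distance $r$ from $x_i$. Then $\tau(H/X)\,\PP_X[\mathcal L_r]\le(n/r)^C\tau(H)$.
\end{lemma}
\begin{proof}
Resistances between vertices of $nK_0$ are $O(\log n)$, so $\tau(H/X)\le(C\log n)^{k-1}\tau(H)$. This suffices for $r\le\sqrt n$. Assume $r>\sqrt n$.

Let $\Sigma$ be the union of the boundaries of the boxes $B(x_i,r)$. For $j\ge0$, let $\cN_j$ be a $4^{-j}r$-net of the $(2^{-j}r/4)$-neighborhood of $\Sigma$, so that $|\cN_j|\le C16^j$. Run Wilson's algorithm from $\cN_0,\cN_1,\dots$ until $\Sigma$ is exhausted. On $\mathcal L_r$, every $x_i$ is the endpoint of one of these walks. Say the first walk ends at $x_1$, and let $\gamma$ be its loop-erasure.

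For $i\ne1$, let $q$ be the maximum probability that a walk started at distance at least $r/2$ from $x_i$ hits $x_i$ before $\gamma$. From distance $r/2$, the walk hits $x_i$ before leaving $B(x_i,r)$ with probability $O(1/\log r)$. From distance $r$, with probability at least $(r/n)^C$, it closes a loop around $x_1$ inside $B(x_1,r/2)$ before returning to $B(x_i,r/2)$. This is (W1), applied $O(\log(n/r))$ times inside $nK$. Such a loop meets $\gamma$. Thus $q\le C/\log r+(1-(r/n)^C)q$, which gives $q\le(n/r)^C/\log n$.

By (W3), a walk from $\cN_j$ travels distance $2^{-j}r/4$ without hitting an earlier branch with probability at most $Ce^{-c2^j}$. So, given the past, each walk from $\cN_j$ other than the very first ends in $\{x_2,\dots,x_k\}$ with probability at most $Ce^{-c2^j}(n/r)^C/\log n$. These bounds sum to at most $(n/r)^C/\log n$ over all walks. Since $k-1$ walks must end in this way, $\PP_X[\mathcal L_r]\le((n/r)^C/\log n)^{k-1}$.
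\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For small $\beta$, every $k$-forest with sizes $m$ has at least $(\alpha N/2)^{2k}$ markings with $x_i,y_i\in A_i$ for all $i$. There are at most $N^{2k}$ markings in total. It therefore suffices to count the forests that agree with one fixed marking.

Apply Theorem~\ref{thm:fourier} with $\Gamma=X$ and $Y=\{y_1,\dots,y_k\}\cup B(z,\beta'n)$. Take $\cE=\cA\cap\{y_i\in A_i\text{ for all }i\}$ and $\cE'=\cA\cap\mathcal L_r$. The event $\mathcal L_r$ is determined outside $B(z,3\beta'n)$, so $\PP_X[\cE']\le p\,\PP_X[\mathcal L_r]$. By~\eqref{eq:inv}, Lemma~\ref{lem:roots} and~\eqref{eq:int}, the count is
\[
\tau(H/X)\,\PP_X[\cE,\ |A|=m]\le Cp\,\tau(H)\int(n/r)^Ce^{-cn/r}\,d\theta\le Cp\,\tau(H)N^{1-k}.\qedhere
\]
\end{proof}

\section{Lower Bound on Separation Probability}\label{sec:lower}
We force the districts to fill prescribed regions, and leave a small disc free. The regions set the sizes approximately. Theorem~\ref{thm:fourier}, applied in the free disc, then sets them exactly.

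\subsection{Layouts and Combs}
A \emph{layout} is a partition of the unit square into $k$ Lipschitz domains $U_1,\dots,U_k$ that cuts a disc $D(o,3\kappa)$, the \emph{hub}, into $k$ equal sectors. We require $B(o,20\kappa)\subset(0,1)^2$, and we also write $o$ for the vertex at the center of the hub. A family of layouts with a common hub and common sectors is \emph{adjustable} if two conditions hold. Its domains are uniformly Lipschitz, and it realizes every vector of areas with sum $1$ that is within $100\kappa^2$ of $m/N$. We use two such families.
\begin{itemize}
\item \emph{Fans.} Let $o$ be at distance at least $\alpha/2$ from the border, and let $\kappa$ be small. Outside $D(o,4\kappa)$, separate the regions by $k$ rays from $o$. Between radii $3\kappa$ and $4\kappa$, interpolate the angles linearly. The first ray is arbitrary, and the others are chosen in turn to give the required areas.
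\item \emph{Islands.} Let $k=2$, let $D\subset(0,1)^2$ be a smooth closed topological disc of area $m_1/N$, and let $\gamma>0$. Place a hub with $\kappa\ll\gamma$ on $\partial D$. Straighten $\partial D$ in the hub, and move it elsewhere by at most $\gamma/2$ to adjust the area.
\end{itemize}

Let $s=\sigma n$ for a small constant $\sigma$. \emph{In this section, $c$ and $C$ do not depend on $\sigma$, the constants $c_\sigma$ may, and $o(1)$ refers to $\sigma\to0$.}

Let $\lambda$ be a large absolute constant. Let $\cN_i$ be the set of points of $o+s\Z^2$ in $nU_i\setminus D(o,\kappa n)$ at distance at least $\lambda s$ from the boundary of that set. Let $\cN_i^0$ be its part in the hub. After discarding points within $O(s)$ of the boundaries, we may assume that both sets are connected in the lattice $o+s\Z^2$.

An \emph{inner comb} is a seed whose $i$-th tree contains $\cN_i^0$, has all its leaves in $\cN_i^0$, and stays within $\lambda s/2$ of $\cN_i^0$. A \emph{comb} extends an inner comb by the branches of the remaining points of $\bigcup_i\cN_i$, with all new vertices within $2s$ of those points. A $k$-forest extends at most one inner comb and at most one comb.

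\begin{lemma}\label{lem:comb}
The sum of $\tau(G/\Gamma^0)$ over inner combs $\Gamma^0$ is at least $c_\sigma\tau(G)$. Under each $\PP_{\Gamma^0}$, the forest extends a comb with probability at least $c_\sigma$.
\end{lemma}
\begin{proof}
Pick neighboring points $x_i,y_i\in\cN_i^0$. By Lemma~\ref{lem:arm}(a), at least half of the spanning trees of $G$ join $x_1$ to $y_1$ inside $B(x_1,\lambda s/2)$. So $\sum_\gamma\tau(G/\gamma)\ge\tau(G)/2$, where $\gamma$ ranges over such paths.

For $i=2,\dots,k$, add $x_i$ with label $i$. By (W4), this multiplies the count by at least $c\log s$, and the branch of $y_i$ then ends at $x_i$ inside $B(x_i,2s)$ with probability at least $c/\log s$.

Add the other points one at a time, inner points first, each adjacent in $o+s\Z^2$ to a point that is already attached. By (W1), with probability at least $c$ the walk moves less than $2s$ and closes a small loop around that point. It therefore hits the correct tree. There are $O(\sigma^{-2})$ points.
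\end{proof}

Let $\PP^0$ be the law obtained by choosing an inner comb $\Gamma^0$ with probability proportional to $\tau(G/\Gamma^0)$, and then sampling from $\PP_{\Gamma^0}$. Define $\PP^1$ in the same way, with each $\PP_{\Gamma^0}$ conditioned on extending a comb. By Lemma~\ref{lem:comb}, every event $\cE$ satisfies
\begin{equation}\label{eq:weight}
\#\{\text{$k$-forests in }\cE\}\ge c_\sigma\,\tau(G)\,\PP^1[\cE].
\end{equation}

Let $a_i$ be the vertex at distance $\kappa n/2$ from $o$ on the bisector of sector $i$. Let $\beta'\le\kappa/100$ be given by Theorem~\ref{thm:fourier} for $K=D(o,0.9\kappa)$, $K_0=\overline D(o,0.6\kappa)$ and $\beta=\kappa/10$. In the next three subsections, $B$ denotes a box $B(u,\beta'n)$ with $u\in B(o,\kappa n/10)$.

\subsection{Locality of the Hub}
\begin{lemma}\label{lem:transfer}
Let two seeds agree with the same inner comb on $D(o,2.8\kappa n)$. They may lie in different translates of the grid. Then the two laws of the edges of $B$ agree up to a factor $C$. Given the same edges in $B$, the forests can be coupled so that each vertex of $D(o,2\kappa n)$ has the same label in both with probability $1-o(1)$.
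\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:dec}. For the second, contract or delete the edges of $B$ as prescribed, and run Wilson's algorithm in both graphs with the same steps drawn in advance. For a given vertex, we may run its walk first. By (W3), with probability $1-o(1)$ it hits the comb before leaving $D(o,2.5\kappa n)$. In that case its two branches coincide.
\end{proof}

\subsection{Separating a Close Pair}
\begin{lemma}\label{lem:pair}
There is $\eps_0>0$, independent of $\sigma$, with the following property. Let $u,v$ be at distance at least $\alpha n$ from the border, with $1\le d=d(u,v)\le\eps_0n$. Then the hub can be placed so that $u\in B(o,\kappa n/10)$ and
\[
\PP^0[\,a_i\in A_i\text{ for all }i,\text{ and }u,v\text{ are separated}\,]\ge c\,(d/n)^{3/4}.
\]
\end{lemma}
\begin{proof}
First place the hub at the center of the grid. We find a copy of $(u,v)$ with the desired property, and then move the hub.

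By (W1), with probability at least $c$ the branch of each $a_i$ stays in sector $i$ and outside $D(o,0.4\kappa n)$. Let $\QQ$ be $\PP^0$ conditioned on this event. It is a mixture of laws $\PP_\Gamma$ whose seeds avoid $D(o,0.4\kappa n)$.

\emph{An edge that is often cut.} By (W1) again, $B(o,\kappa n/100)$ meets two trees with $\QQ$-probability at least $c$. In that case, no circuit in $B(o,\kappa n/20)$ around this box lies within one district. So a dual path of cut edges crosses the annulus between the two boxes. By Theorem~\ref{thm:known}(d) and Lemma~\ref{lem:dec}, with probability at least $c/2$ such a path exists and has $\Omega(n^{5/4})$ edges. Hence some edge $e$ of $B(o,\kappa n/20)$ is cut with probability at least $cn^{-3/4}$.

\emph{A cell that often meets two trees.} Put $r=\max(d,r_0)$ and $R=Lr$, with the constants of Lemma~\ref{lem:good} for $\eps=1/2000$. Let $q(z)$ be the $\QQ$-probability that $B(z,R)$ meets two trees. Whether a box avoiding the seed meets two trees is determined by the edges \emph{outside} it, as one sees by following branches from their last visits to the box. Let $z_0$ be an endpoint of $e$. Lemma~\ref{lem:arm}(a) gives $\QQ[e\text{ is cut}]\le CR^{-3/4}q(z_0)$, so $q(z_0)\ge c(R/n)^{3/4}$.

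\emph{A good cell.} Let $q^*(z)$ be the probability that $B(z,R)$ meets two trees and is good. The box $B(z,30R)$ is a union of $900$ cells, and if it meets two trees then so does one of them. Conditioning on the edges outside it gives
\[
q(z)\le q^*(z)+\eps\,\QQ[B(z,30R)\text{ meets two trees}]\le q^*(z)+\tfrac12\max_{z'\in B(z,30R)}q(z').
\]
Iterate this $j=\lfloor\kappa n/(3000R)\rfloor$ times from $z_0$. We get $q(z_0)\le2\max q^*+2^{-j}$, with the maximum over $B(o,0.06\kappa n)$. For small $\eps_0$, the last term is at most $q(z_0)/2$. So some $z$ in this box has $q^*(z)\ge c(d/n)^{3/4}$.

\emph{A copy of the pair.} As in the proof of Lemma~\ref{lem:free}, on the event defining $q^*(z)$, two different trees contain boxes of radius $r\ge d$ inside $B(z,3R)$. Consider the square lattice generated by $v-u$ and its rotation by $90^\circ$. Each of the two boxes contains a point of this lattice. So one of its $O(1)$ edges in $B(z,4R)$ joins different trees. Hence some fixed lattice edge $(u',v')$ is separated with $\QQ$-probability at least $c(d/n)^{3/4}$.

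Finally, move the hub by the isometry of $\Z^2$ that takes $(u',v')$ to $(u,v)$. By Lemma~\ref{lem:dec}, applied to a ring around the hub, the law of the inner comb changes by a bounded factor. Separation implies that $u,v$ are not joined inside $B$, an event of probability $O((d/n)^{3/4})$. We apply the coupling of Lemma~\ref{lem:transfer} on this event. The required probability is then at least $(c-o(1))(d/n)^{3/4}$.
\end{proof}

\subsection{Achieving Exact Sizes}
Let $\cH$ be the event that $a_i\in A_i$ for all $i$, intersected with a condition on the labels of at most two vertices of $B$. Suppose that $\PP^0[\cH]\ge cp$ for some $p>0$. Suppose also that $\cH$ is contained in an event $\cA$, determined by the edges of $B$, that has probability at most $Cp$ under every boundary condition.

For a layout, let $Y$ be the set of vertices outside $D(o,2\kappa n)$ at distance at least $3\sqrt\sigma\,n$ from the boundaries between regions. A forest \emph{follows} the layout if every vertex of $Y$ has the label of its region.

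\begin{lemma}\label{lem:exact}
Fix an adjustable family. If $\sigma$ is a small enough constant, then for some layout in the family, at least $c_\sigma p\,\tau(G)N^{1-k}$ of the $k$-forests have sizes $m$, satisfy $\cH$, and follow the layout.
\end{lemma}
\begin{proof}
Let $\eps>0$, and let $W_i=|A_i\cap D(o,2\kappa n)|$. The vector $W$ has a fixed sum. By the pigeonhole principle, it has a possible value $w$ with
\[
\PP^0[\cH,\ \|W-w\|_\infty\le\eps N]\ge c\,\eps^{k-1}p .
\]
Choose the layout so that $|nU_i\setminus D(o,2\kappa n)|+w_i=m_i+O(n)$ for all $i$. Let $\cE$ be the event that $\cH$ holds and the forest follows this layout.

Couple $\PP^0$ with $\PP^1$ by Lemma~\ref{lem:transfer}, given the inner comb and edges of $B$ that satisfy $\cA$. By Markov's inequality, with conditional probability $1-o(1)$ the two forests agree on $\cH$ and their vectors $W$ differ by at most $\eps N$. By Lemma~\ref{lem:short}, with conditional probability $1-o(1)$ the second forest follows the layout. In that case, $|A_i|=m_i+W_i-w_i+O(\sqrt\sigma N)$. So if $\sigma$ is small in terms of $\eps$,
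\[
\PP^1[\cE,\ \||A|-m\|_\infty\le3\eps N]\ge c\,\eps^{k-1}p-o(1)\,p\ge\tfrac c2\,\eps^{k-1}p .
\]
There are at most $(7\eps N)^{k-1}$ size vectors in this range. One of them, $m'$, satisfies
\[
\PP^1[\cE,\ |A|=m']\ge c_1\,pN^{1-k}.
\]
Now apply Theorem~\ref{thm:fourier} for each comb, with the vertex set $Y\cup B\cup\{a_1,\dots,a_k\}$ and with $\cE'=\cA$. By~\eqref{eq:inv} and~\eqref{eq:int},
\[
\big|\PP^1[\cE,\ |A|=m]-\PP^1[\cE,\ |A|=m']\big|\le C_1\,pN^{-k}\|m-m'\|_\infty\le3\eps\,C_1\,pN^{1-k}.
\]
The constants $c_1,C_1$ depend on neither $\eps$ nor $\sigma$. Take $\eps=c_1/(6C_1)$, then fix $\sigma$, and apply~\eqref{eq:weight}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fair} and~\ref{thm:count}}\label{sec:finish}
Let $u,v$ be at distance at least $\alpha n$ from the border, and put $d=d(u,v)$. We claim that at least $c(d/n)^{3/4}\tau(G)N^{1-k}$ forests with sizes $m$ separate them.

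Decrease $\eps_0$ so that $\eps_0\le\beta'$. If $d\le\eps_0n$, apply Lemma~\ref{lem:exact} to fans, with the hub and event of Lemma~\ref{lem:pair}. Here $p=(d/n)^{3/4}$, and $\cA$ is the event that $u,v$ are not joined inside $B$.

If $d>\eps_0n$, center a hub with $\kappa\le\eps_0/100$ at $u$. Choose the rays so that $v$ lies in the second region, at distance $\Omega(n)$ from its boundary. Let $\cH$ require $u\in A_1$. By (W1), we may take $p=1$, and Lemma~\ref{lem:exact} proves the claim.

In particular $Z(m)\ge c\,\tau(G)N^{1-k}$. Theorem~\ref{thm:upper}, with $K=(0,1)^2$, gives the matching upper bound and proves Theorem~\ref{thm:count}. Dividing the claim by $Z(m)$ gives the lower bound in Theorem~\ref{thm:fair}.

Dividing the bound of Theorem~\ref{thm:upper} by $Z(m)$ shows that, for $\cA$ and $p$ as in that theorem,
\begin{equation}\label{eq:dom}
\pi_m[\cA]\le Cp .
\end{equation}
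For any pair $u,v$, let $b$ be the larger of $d$ and the distance from $u$ to the border. Lemma~\ref{lem:arm}(a) now gives
\begin{equation}\label{eq:sep}
\pi_m[u,v\text{ separated}]\le C(d/b)^{3/4}(b/n)^{1/2}.
\end{equation}
This contains both upper bounds of Theorem~\ref{thm:fair}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Every forest with $k$ trees is a spanning tree minus $k-1$ edges, so there are $O(N^{k-1}\tau(G))$ of them. Conversely, by Lemma~\ref{lem:dec} the UST has $\Omega(N)$ leaves in expectation. Deleting $k-1$ leaf edges produces each forest $O(1)$ times, so Jensen's inequality gives a matching lower bound. The first claim follows from Theorem~\ref{thm:count}.

There are $O(n)$ edges at each distance $b$ from the border. Summing~\eqref{eq:sep} over them gives $O(n^{5/4})$ cut edges, and Theorem~\ref{thm:fair} gives the lower bound.

A tree has at most one halving edge. So the number of trees that have one is $Z(N/2,N/2)/2$ times the expected number of cut edges. This is $\Theta(\tau(G)\,n^{5/4}/N)$.
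\end{proof}

\section{Mixing of Recombination}\label{sec:mix}
We now prove Theorem~\ref{thm:mix}. A \emph{disc} in this section is a smooth closed topological disc of area $1/k$ in $(0,1)^2$. We first show that one step can turn a district into an island of any prescribed shape. The distribution of this island will not depend on the old plan.

\begin{lemma}\label{lem:move}
For every disc $D$ and small $\gamma>0$, there is a distribution $\mu_{D,\gamma}$ on sets of $N/k$ vertices within distance $\gamma n$ of $nD$, with the following property. Let $K$ be a connected open set with area at least $1.5/k$ and boundary of area zero, containing the $3\gamma$-neighborhood of $D$. Suppose a plan has $A_1\cup A_j\supseteq nK$. Then for every $A$, one step recombines these two districts and sets $A_j=A$ with probability at least $c\,\mu_{D,\gamma}(A)$. The constant depends only on $k,K,D,\gamma$.
\end{lemma}
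\begin{proof}
For a set $A$ of $N/k$ vertices within distance $\gamma n$ of $nD$, put $w(A)=\tau(A)\tau(V\setminus A)/\tau(G)$. Lemma~\ref{lem:exact}, applied to islands with $p=1$, gives $\sum_Aw(A)\ge c/N$. Let $\mu_{D,\gamma}$ be proportional to $w$.

Let $U=A_1\cup A_j$. Both districts meet the connected region $nK$ in $\Omega(N)$ vertices, so $U$ is connected. By Theorem~\ref{thm:upper} for two districts, the balanced partitions of $U$ have total weight at most $C\tau(U)/N$. Apply Lemma~\ref{lem:dec} to the ring between distances $2\gamma n$ and $3\gamma n$ from $nD$. It gives $\tau(U\setminus A)/\tau(U)\ge c\,\tau(V\setminus A)/\tau(G)$. So the transition probability is at least $cNw(A)\ge c\,\mu_{D,\gamma}(A)$.
\end{proof}

\subsection{Typical Plans}
Call a plan \emph{$\delta$-regular} if, after renumbering the districts other than $A_1$, there are connected open sets $K_2\subseteq\dots\subseteq K_k$ with the following properties. Each $K_j$ is the interior of a union of squares of the $\delta$-grid, has area at least $(j-0.1)/k$, and satisfies $nK_j\subseteq A_1\cup\dots\cup A_j$.

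\begin{lemma}\label{lem:regular}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, a plan from $\pi$ is $\delta$-regular with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
Call a vertex $z$ \emph{$\eta$-deep} if the full box $B(z,\eta n)$ lies in one district. We choose constants $\eta_0\gg\gamma\gg\eta\gg\delta_0$ in this order, so that each of the following fails with probability at most $\eps/4$.
\begin{enumerate}
\item All but $0.01N/k$ vertices are $\eta_0$-deep. This follows from Lemma~\ref{lem:arm}(b), \eqref{eq:dom} and Markov's inequality.
\item Draw a connected lattice of lines of spacing $\eta_0n/4$, stopping at distance $\eta_0n/2$ from the border. Place \emph{test points} along it at spacing $\gamma n$. No box of radius $3\gamma n$ around a test point meets three districts. By Lemma~\ref{lem:arm}(b) and~\eqref{eq:dom}, the failure probability is $O_{\eta_0}(\gamma^{-1}\gamma^{9/8})$.
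\item Every test point is $\eta$-deep, and for each corner $a$ of $G$ the set $B(a,3\eta n)\cap V$ lies in one district. This again follows from Lemma~\ref{lem:arm}(b) and~\eqref{eq:dom}.
\item Every $(\eta n/100)$-trunk vertex outside the four boxes $B(a,\eta n)$ is $\delta_0$-deep. To see this, cover the sides of $G$ away from the corners by a bounded number of small half boxes. By~\eqref{eq:dom} and Lemma~\ref{lem:dec}, in each of them we may compare with the UST of a square with rounded corners. Theorem~\ref{thm:known}(c) then keeps these trunk vertices at distance $\Omega(n)$ from the border. Cover the rest of $G$ by a bounded number of small boxes, and apply Theorem~\ref{thm:known}(b) in the same way.
\end{enumerate}

Assume all four statements. Any two $\eta$-deep vertices of one district are joined by a path of $\delta_0$-deep vertices. Indeed, each vertex of their tree path is close to an endpoint or is a trunk vertex, and a visit to a corner box can be replaced by a shortest path between the points of entry and exit.

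Every district contains a test point. Consecutive test points in different districts are joined by a segment whose $\gamma n$-neighborhood lies in the union of those two districts. As the lattice of lines is connected, we can order the districts, starting with $A_1$, so that each is joined to an earlier one by such a segment.

For each $j$, take the $\eta_0$-deep vertices of the first $j$ districts, together with the paths and segments that connect them. Let $K_j$ be the interior of the union of the $\delta$-squares that meet this set, after scaling by $1/n$, where $\delta\le\delta_0/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}
An \emph{arrangement} is a list $(D_2,\dots,D_k)$ of disjoint discs.

\begin{lemma}\label{lem:discs}
Any two arrangements are joined by a finite sequence of arrangements in which each step changes one disc.
\end{lemma}
\begin{proof}
Ignoring areas, the arrangements are joined by a smooth isotopy $D_j(t)$, $t\in[0,1]$, that shrinks, moves and expands the discs. Choose smooth positive probability densities $f_t$ on the square, continuous in $t$, with $f_0=f_1=1$ and with mass $1/k$ on every $D_j(t)$. Let $\psi_t$ be the diffeomorphism of the square that applies the marginal distribution function of $f_t$ to the first coordinate, and the conditional distribution function to the second. It takes $f_t$ to Lebesgue measure, and $\psi_0,\psi_1$ are the identity. So $\psi_t(D_j(t))$ is a path of arrangements. By compactness, the discs stay a positive distance apart. Over a short time interval they can therefore be updated one at a time.
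\end{proof}

Fix a reference arrangement $(D_2^*,\dots,D_k^*)$, and take $\delta$ from Lemma~\ref{lem:regular}. Consider a $\delta$-regular plan with sets $K_2,\dots,K_k$. For $j=2,\dots,k$, the open set $K_j\setminus(D_2\cup\dots\cup D_{j-1})$ is connected and has area at least $1.9/k$. Choose a disc $D_j$ inside it. We prescribe three rounds of moves, each move recombining district $1$ with one other district.
\begin{enumerate}
\item For $j=2,\dots,k$, turn district $j$ into an island near $D_j$.
\item Follow Lemma~\ref{lem:discs} to the reference arrangement, with the original numbering of the districts.
\item Resample each island once more near its reference disc.
\end{enumerate}

Lemma~\ref{lem:move} applies to every move if $\gamma$ is small. In the first round, take $K$ to be $K_j$ minus the closed $\gamma$-neighborhoods of the earlier discs. In the later rounds, take the open unit square minus the closed $\gamma$-neighborhoods of the other current discs.

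There are finitely many possibilities for the numbering and for $(K_2,\dots,K_k)$. So one value of $\gamma$ works for all $\delta$-regular plans. By repeating moves of the last round, we can also give all the sequences the same length $t$. Let $\nu$ be the law of the plan whose districts $A_j$, for $j\ge2$, are independent samples from $\mu_{D_j^*,\gamma}$. Then
\[
P^t(x,\cdot)\ge c\,\nu\qquad\text{for every $\delta$-regular plan $x$},
\]
where $t$ and $c$ depend only on $k$ and $\eps$.

Start two copies of the chain independently from $\pi$, and run them in blocks of $t$ steps. When both plans are regular, couple the next block so that they meet with probability at least $c$. Once they meet, keep them together. Let $q_j$ be the probability that they differ after $j$ blocks. Each copy is stationary, so $q_{j+1}\le q_j-c(q_j-2\eps)$. Hence $q_j\le2\eps+(1-c)^j$. The second copy remains stationary given the starting plan of the first, so
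\[
\sum_x\pi(x)\,\|P^{jt}(x,\cdot)-\pi\|_{\mathrm{TV}}\le q_j\le3\eps
\]
for a constant $j$. Replacing $\eps$ by $\eps/3$ proves the theorem.\qed

\section{Conclusion}
On the grid, the balanced spanning tree distribution passes the test of individual fairness away from the border, and heat-bath recombination decorrelates it in a bounded number of steps. Several questions remain. Our constants are not explicit, and their growth with $k$ would matter for large legislatures. Worst-case mixing would require a way out of plans with long thin districts. The original non-reversible form of ReCom has a different stationary distribution, which we have not analyzed. Finally, it would be valuable to find conditions on a planar graph with vertex populations, checkable on precinct maps, under which Theorem~\ref{thm:fourier} holds.

\appendix
\section{Local Estimates: Proofs of Lemmas~\ref{lem:dec}--\ref{lem:arm}}\label{app}

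\subsection{Proof of Lemma~\ref{lem:dec}}
If some glued graph has a component not attached to the ring, both sides vanish. Otherwise, let $r$ be the dilation factor, and let $\Sigma$ be a set of vertices along the middle of the ring that separates its two sides. For a function $f$ on $\Sigma$ that vanishes at one fixed vertex, let $M_{\xi,\zeta}(f)$ be the least Dirichlet energy $\sum_e|\nabla\tilde f(e)|^2$ of an extension $\tilde f$ to the whole graph. The matrix-tree theorem and the Schur complement formula give
\[
\tau(\xi,\zeta)=a(\xi)\,b(\zeta)\,\det M_{\xi,\zeta},
\]
where $a(\xi)$ and $b(\zeta)$ are the principal minors of the Laplacian on the two sides of $\Sigma$.

Let $M_0$ be the quadratic form when nothing is glued, and $M_1$ the form when each side is identified to a single vertex. Then $M_0\le M_{\xi,\zeta}\le M_1$. It suffices to show that $\det M_1\le C\det M_0$.

Let $\tilde f$ be the minimizing extension for $M_0$. On each side of $\Sigma$, choose a band of width $cr$ at distance $cr$ from both $\Sigma$ and that side of the ring. Across each band, interpolate between $\tilde f$ and its average on the band, using a cutoff with gradient $O(1/r)$. The result is constant on each side of the ring. By the Poincar\'e inequality on the bands,
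\[
M_1(f)\le M_0(f)+C\sum_{e\text{ in the bands}}|\nabla\tilde f(e)|^2 .
\]
The discrete derivatives of $\tilde f$ are harmonic within distance $cr$ of each such $e$. For a half ring, this holds after reflection across the straight side. By the mean value inequality, $|\nabla\tilde f(e)|^2\le Cr^{-2}M_0(f)$. So the sum consists of $O(r^2)$ forms of rank one, each with trace $O(r^{-2})$ relative to $M_0$. Thus $\det M_1/\det M_0\le\exp\operatorname{tr}(M_0^{-1}(M_1-M_0))\le C$.

For the last claim of the lemma, let $\xi$ contract or delete each edge of $B(z,r)$ according to a given configuration, and let $\xi'$ leave the box unchanged. The configuration has probability $\tau(\xi,\zeta)/\tau(\xi',\zeta)$.\qed

\subsection{Proof of Lemma~\ref{lem:short}}
For $j\ge1$, let $\cN_j$ be a $4^{-j}s$-net of the $2^{-j}r$-neighborhood of $Y$, stopping when the net contains $Y$. Then $|\cN_j|\le C16^j|Y^+|/s^2$. Let $S_0=\Gamma$, and let $S_j$ be the union of $S_{j-1}$ and the branches of $\cN_j$.

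Given $S_{j-1}$, the path from $z\in\cN_j$ to $S_{j-1}$ is the loop-erasure of a walk. By (W3), it leaves $B(z,2^{-j-1}r)$ with probability at most $C\exp(-c2^jr/s)$. Summing over $z$ and $j$ gives the stated failure probability. If no path leaves its box, then a branch from $Y$ moves at most $2^{-j}r$ in passing from $S_j$ to $S_{j-1}$. It therefore moves at most $r$ in total.\qed

\subsection{Proof of Lemma~\ref{lem:arm}}
All the events are decreasing in the edge set. So we may identify all vertices outside $D(u,r)$, and consider only the edges inside this disc. Two vertices are then in different components exactly when their branches do not meet inside the disc. We may assume that $d/r$ and $\gamma$ are small.

(a) First suppose that $B$ is a full box. Run Wilson's algorithm from $u$ and then from $v$. The second walk must avoid the part of the branch of $u$ after its last visit to $D(u,2d)$. By Harnack's inequality, starting it at $u$ changes the probability of this by a bounded factor. Theorem~\ref{thm:known}(a) gives the bound $C(d/r)^{3/4}$.

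In general, this shows that $u,v$ are not joined inside $B(u,b)$ with probability at most $C(d/b)^{3/4}$. This suffices unless $r/b$ is large. In that case, condition on the edges of $B(u,b)$, and run the algorithm from $u$ and $v$ in the contracted graph. The branch of $u$ contains a path from $B(u,b)$ to the boundary of the disc. Consider a time when the second walk is at distance $100b$ from $u$. By (W2), it leaves the disc before hitting this path or $B(u,b)$ with probability at most $C(b/r)^{1/2}$. By (W1), it hits the path before $B(u,b)$ with probability at least $c$. Summing a geometric series over its returns to $B(u,b)$ gives the extra factor $C(b/r)^{1/2}$.

(b) Take a net of $B(u,2\gamma r)$ with mesh $\gamma r/(C\log(1/\gamma))$. It has $O(\log^2(1/\gamma))$ points. Reveal their branches. By Lemma~\ref{lem:short}, except with probability $O(\gamma^2)$, every vertex of $B(u,\gamma r)$ is in the component of a net point.

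By (W2), two given net points are in different components with probability $O(\gamma^{1/2})$. In a full box, the argument in (a) improves this to $O(\gamma^{3/4})$. Given their branches, a third walk avoids the first branch with probability $O(\gamma^{1/2})$. A union bound over pairs and triples gives $\gamma^{1/2}\log^{O(1)}(1/\gamma)$ and $\gamma^{5/4}\log^{O(1)}(1/\gamma)$, which imply the two claims.\qed

\end{document}
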